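\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\widehat{\mathbb C}}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathsf H}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\mult}{mult}

\begin{document}
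\title[The random Denker--Urba\'nski theorem]{The Denker--Urba\'nski theorem for random iteration of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simmons proved that a random system of rational maps has a unique relative equilibrium state when the Perron--Frobenius operator preserves the constants, or when the maps are small perturbations of suitable fixed ones. We remove these restrictions. Over any ergodic base, a random H\"older potential has a unique equilibrium state, of positive entropy, if and only if its pressure exceeds its largest ergodic average. The normalized operators then converge uniformly and exponentially fast on the Julia sets. The degree and the H\"older norm need only a logarithmic moment, and the derivative only a doubly logarithmic one, which cannot be weakened. With no pressure gap and no assumption on the derivative, there is still at most one ergodic equilibrium state of positive entropy.
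\end{abstract}
\maketitle

\section{Overview}

Let $\theta$ be an ergodic automorphism of a Lebesgue probability space $(\Omega,\PP)$, and let $\omega\mapsto T_\omega$ be a measurable family of nonconstant rational maps. This \emph{holomorphic random dynamical system} defines the skew product $\T(\omega,x)=(\theta\omega,T_\omega x)$ on $\X=\Omega\times\C$. Let $\M$ be the set of invariant probability measures that project to $\PP$, and let $h(\sigma)$ be the entropy of $\sigma\in\M$ relative to the base. For a random potential $\phi=(\phi_\omega)$ put
\[
P(\phi)=\sup_{\sigma\in\M}\Big(h(\sigma)+\int\phi\,d\sigma\Big),\qquad
\beta(\phi)=\sup_{\sigma\in\M}\int\phi\,d\sigma .
\]
By \cite{Bo}, $P(\phi)$ is the relative topological pressure. A measure attaining it is an \emph{equilibrium state}.

For a single rational map, Lyubich \cite{Ly} and Ma\~n\'e \cite{Ma} showed that the measure of maximal entropy is unique. Denker and Urba\'nski \cite{DU} proved existence and uniqueness of the equilibrium state for H\"older potentials with $P(\phi)>\sup\phi$; see also Przytycki \cite{Pr90}. The cohomologically invariant form of this condition, $P(\phi)>\beta(\phi)$, is studied in \cite{IR}. Rates of convergence of the transfer operator were obtained in \cite{DPU,Ha}, and higher dimensions are treated in \cite{BiD}.

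For random maps and $\phi=0$ there are results of Jonsson \cite{Jo} and De Th\'elin \cite{DT}. The random thermodynamic formalisms of \cite{MSU,SSV} allow other potentials but exclude critical points. The closest earlier work is that of Simmons \cite[Theorems 1.5, 1.8, 1.10]{Si}. Write $d_\omega=\deg T_\omega$, let $H_\omega\ge1$ be the maximum of the spherical derivative of $T_\omega$, and let
\[
L_\omega f(y)=\sum_{x\in T_\omega^{-1}(y)}e^{\phi_\omega(x)}f(x),
\]
where preimages are counted with multiplicity. Simmons assumes that the degrees are bounded and at least $2$, and that $\E\ln H<\infty$. He proves existence and uniqueness in two situations:
\begin{itemize}
\item each $L_\omega\one$ is constant, and the H\"older norm of $\phi_\omega$ is integrable;
\item all the $T_\omega$ are close to one fixed map or to a generic finite set of maps, the H\"older norms are bounded, and $\sup e^{\phi_\omega}\le\tau\inf L_\omega\one$ for some $\tau<1$.
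\end{itemize}

We use only the following moment conditions, where $\alpha\in(0,1]$ is fixed:
\begin{gather}
0<\E\ln d<\infty, \label{D}\\
\E\ln(1+\ln H)<\infty, \label{H}\\
\E\|\phi\|_\infty<\infty,\qquad \E\ln^+\|\phi\|_\alpha<\infty. \label{Phi}
\end{gather}
A subscript $j$ denotes evaluation at $\theta^j\omega$. We write $T_m^n=T_{n-1}\circ\dots\circ T_m$ and $L_m^n=L_{n-1}\cdots L_m$. Let $J_0$ be the Julia set of the sequence $(T_0^n)_{n\ge0}$, and put
\[
\Lambda(\phi)=\lim_{n\to\infty}\frac1n\,\E\ln\max_{J_n}L_0^n\one .
\]

\begin{theorem}\label{main}
Assume \eqref{D}--\eqref{Phi}. The following are equivalent:
\begin{enumerate}
\item[(a)] $P(\phi)>\beta(\phi)$;
\item[(b)] $\Lambda(\phi)>\beta(\phi)$;
\item[(c)] there is exactly one equilibrium state $\mu$, and $h(\mu)>0$.
\end{enumerate}
When they hold, $P(\phi)=\Lambda(\phi)$.
\end{theorem}

\begin{theorem}\label{rpf}
Assume \eqref{D}--\eqref{Phi} and $P(\phi)>\beta(\phi)$. There are a random number $\lambda_0>0$, a random positive continuous function $g_0$ on $J_0$, and a random probability measure $\nu_0$ on $J_0$ such that
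\[
L_0g_0=\lambda_0g_1,\qquad L_0^*\nu_1=\lambda_0\nu_0,\qquad \mu_0=g_0\nu_0,\qquad \E\ln\lambda=P(\phi).
\]
There are a constant $c>0$ and a finite random variable $C$ such that almost surely, for all $n\ge0$ and all $\alpha$-H\"older $f$,
\begin{equation}\label{conv}
\max_{J_n}\left|\frac{L_0^n(fg_0)}{\lambda_0\cdots\lambda_{n-1}\,g_n}-\mu_0(f)\right|\le Ce^{-cn}\|f\|_\alpha .
\end{equation}
Consequently, for $u\in L^1(\mu_n)$,
\[
\big|\mu_0\big(f\cdot u\circ T_0^n\big)-\mu_0(f)\mu_n(u)\big|\le Ce^{-cn}\|f\|_\alpha\|u\|_{L^1(\mu_n)},
\]
and $(\mu_n)$ is exact: $\mu_n(T_0^nA)\to1$ whenever $\mu_0(A)>0$.
\end{theorem}

\begin{corollary}
Under \eqref{D}--\eqref{Phi}, all these conclusions hold if $\E\sup\phi<\E\ln\inf L\one$. This covers the three theorems of Simmons quoted above.
\end{corollary}

\begin{proof}
We have $\beta(\phi)\le\E\sup\phi$ and $\Lambda(\phi)\ge\E\ln\inf L\one$. If $L_\omega\one$ is constant and $d_\omega\ge2$, then $\sup e^{\phi_\omega}<L_\omega\one$.
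\end{proof}

Uniqueness among measures of positive entropy needs neither the gap nor \eqref{H}. For a single map, compare Dobbs \cite{Do}.

\begin{theorem}\label{unique}
Assume only \eqref{D} and \eqref{Phi}. There is at most one ergodic equilibrium state of positive entropy.
\end{theorem}

The last theorem shows that no weaker moment of $H$ suffices in Theorem \ref{main}. It also shows that $\ln^+\|\phi\|_\alpha$ cannot be replaced by a smaller power of itself in Theorems \ref{main} and \ref{unique}.

\begin{theorem}\label{sharp}
\textup{(a)} Let $T_j(z)=8z(1-z/c_j)$, where the $c_j\ge1$ are independent with any common law. Then $H_j\asymp c_j^2$ and $P(0)=\ln2>\beta(0)$. A measure of maximal entropy exists if and only if \eqref{H} holds.

\textup{(b)} Let $T_\omega(z)=z^2-6$ for all $\omega$. Over a suitable base there is a random Lipschitz potential with $\E\|\phi\|_\infty<\infty$, with $\E(\ln^+\|\phi\|_1)^p<\infty$ for all $p<1$, and with $P(\phi)>\beta(\phi)$, that has at least two ergodic equilibrium states of positive entropy.
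\end{theorem}

\begin{remark}
The distortion estimate of \cite{Si} for nonconstant $L\one$ depends on the perturbative hypotheses. We replace it by Proposition \ref{match}, which matches the preimage trees of \emph{any} two points of $J_0$ so that few pairs of vertices are far apart. Section \ref{s:key} states the key results, and Section \ref{s:cons} deduces Theorems \ref{main} and \ref{rpf} from them. They are proved in Sections \ref{s:complex}--\ref{s:entropy}. Theorems \ref{unique} and \ref{sharp} are proved in Sections \ref{s:unique} and \ref{s:examples}.
\end{remark}

\section{Fundamental definitions}

Distances, balls and areas refer to the metric $|dz|/(1+|z|^2)$, for which $\C$ has diameter $\pi/2$ and area $\pi$. The norm of the derivative of $T$ in this metric is $T^\#$. The norm $\|f\|_\alpha$ is the sum of $\|f\|_\infty$ and the H\"older constant. Ramification points are critical points, and branch points are critical values. We put $\phi_m^n=\sum_{j=m}^{n-1}\phi_j\circ T_m^j$, and likewise for other functions on $\X$.

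If $\E\ln d>0$, then $J_\omega$ is a measurable, almost surely nonempty random compact set, and $T_0^{-1}J_1=J_0$ \cite[\S3]{Si}. We write $\J=\{(\omega,x):x\in J_\omega\}$ and regard $L_m^n$ as an operator from $C(J_m)$ to $C(J_n)$. All random choices below are made measurably, using the measurable selection theorem where necessary.

We use the standard theory of relative entropy \cite{Bo,KL}: computation by fine finite partitions of $\C$, the generator and Shannon--McMillan--Breiman theorems, the power rule, and the ergodic decomposition. Shannon entropy is denoted by $\HH$. The natural extension of $\sigma\in\M$ is a measure $\hat\sigma$ on two-sided orbits $(\omega,(x_n)_{n\in\Z})$, with shift $S$, and it has the same relative entropy. The \emph{folding entropy} of $\sigma$ is
\[
\fold(\sigma)=\HH(x_0\mid\omega,x_1)\le\E\ln d .
\]

A random integer $K\ge1$ is \emph{sublinear} if almost surely $K_n=o(|n|)$ as $n\to\pm\infty$.

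\begin{lemma}\label{sublinear}
Let $X_m^n$ be a stationary subadditive family with $|X_m^n|\le\sum_{j=m}^{n-1}f_j$, where $f$ is integrable. If $c>\lim\frac1n\E X_0^n$, there is a sublinear $K$ such that $X_{-k}^0\le ck$ for all $k\ge K$. This applies to $X_m^n=\max_{m\le j<n}f_j$ with any $c>0$.
\end{lemma}

\begin{proof}
Choose $c'<c$ and $N$ with $\E X_0^N<c'N$. Cut $[m,n]$ into blocks of length $N$ and two shorter end pieces, and average over the $N$ possible phases. Birkhoff's theorem, in both time directions, gives
\[
X_m^n\le\frac1N\sum_{j=m}^{n-N}X_j^{j+N}+2N\max_{m\le j<n}f_j\le c'(n-m)+o(|m|+|n|).
\]
Thus $X_{n-k}^n>ck$ forces $(c-c')k\le o(|n|+k)$, and the least admissible $K$ is sublinear.
\end{proof}

The probability measures on $\X$ that project to $\PP$ form a compact convex set in the narrow topology \cite{Cr}. If $f$ is measurable and upper semicontinuous on fibres, with $\E\sup|f_\omega|<\infty$, then $\sigma\mapsto\int f\,d\sigma$ is upper semicontinuous. This gives the following familiar fact; compare \cite{SS}.

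\begin{lemma}\label{semi}
Let $f$ be such a function, and let $\mathcal Y$ be $\X$ or $\J$. The maximum of $\int f\,d\sigma$ over the $\sigma\in\M$ carried by $\mathcal Y$ is attained, and equals $\lim\frac1n\E\max_{\mathcal Y_\omega}f_0^n$.
\end{lemma}

\begin{proof}
The limit is clearly an upper bound. Choose a point $x^{(n)}(\omega)\in\mathcal Y_\omega$ maximizing $f_0^n$, and average the first $n$ images of the law of $(\omega,x^{(n)})$. Any limit point of these averages is invariant, is carried by $\mathcal Y$, and attains the bound.
\end{proof}

\section{Statement of key theorems}\label{s:key}

Put $\beta_\J=\lim\frac1n\E\max_{J_0}\phi_0^n$. By Lemma \ref{semi}, $\beta_\J\le\beta(\phi)$. The first result is a quantitative counterpart of \cite[Theorem 6.3]{Si}, with no distortion hypothesis.

\begin{theorem}\label{key}
Assume \eqref{D}--\eqref{Phi} and $\Lambda(\phi)>\beta_\J$. Then $\frac1n\ln\min_{J_n}L_0^n\one\to\Lambda(\phi)$ almost surely. Moreover there is a random variable $\kappa\in(0,1)$, bounded away from $0$, such that almost surely, for all $m\le l\le n$ and all $\alpha$-H\"older $f$ on $J_l$,
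\begin{equation}\label{osc}
\osc_{J_n}\frac{L_l^n(f\,L_m^l\one)}{L_m^n\one}\le3\|f\|_\alpha\prod_{j=l+1}^n\kappa_j .
\end{equation}
\end{theorem}

Call a two-sided orbit \emph{$r$-regular} if for every $k\ge1$ the map $T_{-k}^0$ has an inverse branch $\zeta_k$ on $B(x_0,r)$ with
\[
\zeta_k(x_0)=x_{-k},\qquad \zeta_k^\#\le r^{-1}e^{-rk}.
\]
This property persists when $r$ decreases.

\begin{theorem}\label{entropy}
Assume \eqref{D}. Then $h(\sigma)\ge\fold(\sigma)$ for every $\sigma\in\M$. If $\sigma$ is ergodic and $h(\sigma)>0$, then:
\begin{enumerate}
\item[(i)] almost every $\sigma_\omega$ is atomless;
\item[(ii)] $\hat\sigma$-almost every orbit is $r$-regular for some $r>0$;
\item[(iii)] $(T_0^n)^\#(x_0)\to\infty$ in measure, and $\sigma(\J)=1$;
\item[(iv)] $h(\sigma)=\fold(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{ram}
Assume \eqref{H}. Every $\sigma\in\M$ carried by $\J$ gives zero mass to the set of $(\omega,x)$ such that $x$ is a ramification point of $T_\omega$.
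\end{proposition}

\section{Consequences of the key theorems}\label{s:cons}

Assume the hypotheses of Theorem \ref{key}. Since $\E\ln\kappa<0$, the products in \eqref{osc} decay exponentially, both as $n\to\infty$ and as $l\to-\infty$.

For $f\in C(J_0)$, each value of $L_0^{n+1}f/L_0^{n+1}\one$ is an average of values of $L_0^nf/L_0^n\one$. So the convex hulls of the ranges of these functions are nested. By \eqref{osc} and the density of H\"older functions, they shrink to a point $\nu_0(f)$. This defines a probability measure on $J_0$, and
\[
\nu_1(L_0f)=\lambda_0\nu_0(f),\qquad\text{where }\lambda_0=\nu_1(L_0\one).
\]
The function $\ln\lambda$ is integrable. The product $\lambda_m^n=\lambda_m\cdots\lambda_{n-1}$ equals $\nu_n(L_m^n\one)$, so $\E\ln\lambda=\Lambda(\phi)$ by Theorem \ref{key}.

For $m\le0$ put $g^{(m)}=L_m^0\one/\lambda_m^0$. The function $u_m=e^{-\phi_m}/d_m$ satisfies $L_mu_m=\one$, whence $\lambda_m\nu_m(u_m)=1$. Applying \eqref{osc} with $l=m<0$ gives
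\[
\left|\frac{g^{(m+1)}}{g^{(m)}}-1\right|
=\lambda_m\left|\frac{L_m^0u_m}{L_m^0\one}-\nu_m(u_m)\right|
\le3\lambda_m\|u_m\|_\alpha\prod_{j=m+1}^0\kappa_j .
\]
Here $\lambda_m\|u_m\|_\alpha\le e^{o(|m|)}$. Hence $g^{(m)}$ converges uniformly, as $m\to-\infty$, to a positive continuous function $g_0$. It satisfies $\nu_0(g_0)=1$ and $L_0g_0=\lambda_0g_1$. Define
\[
\mu_0=g_0\nu_0,\qquad \LL_0^nf=\frac{L_0^n(fg_0)}{\lambda_0^ng_n},\qquad
\psi=\phi+\ln g-\ln g\circ\T-\ln\lambda .
\]
Then $\LL_0^n\one=\one$, so $\psi\le0$ on $\J$, and
\begin{equation}\label{dual}
\mu_0(f\cdot u\circ T_0^n)=\mu_n(u\,\LL_0^nf).
\end{equation}
In particular the $\mu_\omega$ define a measure $\mu\in\M$.

Taking $l=0$ and $m\to-\infty$ in \eqref{osc} gives \eqref{conv}, and \eqref{dual} then gives the decay of correlations. Each $\LL_0^n$ is a contraction from $L^1(\mu_0)$ to $L^1(\mu_n)$, so $\|\LL_0^n\one_A-\mu_0(A)\|_{L^1(\mu_n)}\to0$ for every Borel set $A$. As $\LL_0^n\one_A$ vanishes off $T_0^nA$, exactness follows.

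\begin{proof}[Proof of Theorems \ref{main} and \ref{rpf}]
(b)$\Rightarrow$(c). Use the objects just constructed. The coboundary $\ln g-\ln g\circ\T$ is bounded above by an integrable function of $\omega$. It is therefore integrable, with integral zero, for every $\sigma\in\M$ carried by $\J$. (Truncate $\ln g$, and apply Fatou's lemma and then dominated convergence.) Thus
\[
\int\psi\,d\sigma=\int\phi\,d\sigma-\Lambda(\phi).
\]
By \eqref{dual}, the conditional law of $x_0$ given $(\omega,x_1)$ under $\mu$ is
\begin{equation}\label{law}
\sum_{x\in T_0^{-1}(x_1)}e^{\psi(\omega,x)}\delta_x .
\end{equation}
By Proposition \ref{ram}, the preimages in \eqref{law} are almost surely distinct. Hence $\fold(\mu)=-\int\psi\,d\mu$, and $h(\mu)+\int\phi\,d\mu\ge\Lambda(\phi)$.

Now let $\sigma\in\M$ be ergodic. If $h(\sigma)=0$, then $h(\sigma)+\int\phi\,d\sigma\le\beta(\phi)<\Lambda(\phi)$. If $h(\sigma)>0$, then Theorem \ref{entropy} and Jensen's inequality give
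\[
h(\sigma)+\int\phi\,d\sigma-\Lambda(\phi)=\fold(\sigma)+\int\psi\,d\sigma\le0 .
\]
Equality forces the conditional law under $\sigma$ to be \eqref{law}. In that case $\sigma_0(f)=\sigma_n(\LL_0^nf)\to\mu_0(f)$ for H\"older $f$, so $\sigma=\mu$. By ergodic decomposition, $P(\phi)=\Lambda(\phi)$ and $\mu$ is the only equilibrium state. Its entropy is at least $\Lambda(\phi)-\beta(\phi)>0$.

(c)$\Rightarrow$(a). By Lemma \ref{semi}, some measure attains $\beta(\phi)$. If $P(\phi)=\beta(\phi)$, this measure is an equilibrium state of entropy zero.

(a)$\Rightarrow$(b). Let $\sigma$ be ergodic with $h(\sigma)>0$. Theorem \ref{entropy} and the chain rule give $nh(\sigma)=\HH(x_0\mid\omega,x_n)$. By Jensen's inequality and $\sigma(\J)=1$,
\[
nh(\sigma)+n\int\phi\,d\sigma\le\int\ln L_0^n\one(x_n)\,d\hat\sigma\le\E\ln\max_{J_n}L_0^n\one .
\]
Therefore $P(\phi)\le\max(\Lambda(\phi),\beta(\phi))$.
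\end{proof}

\begin{remark}
If only $\Lambda(\phi)>\beta_\J$ is assumed, the same proof shows that $\mu$ is the unique equilibrium state of the restriction of $\T$ to $\J$.
\end{remark}

\section{Preliminaries from complex analysis}\label{s:complex}

\begin{lemma}\label{elementary}
Let $T$ be a rational map of degree $d\geq 1$ with $T^\#\le H$.
\begin{enumerate}
\item[(a)] If $T$ has multiplicity $m$ at $a$ and $2H\dist(x,a)\le1$, then $\dist(Tx,Ta)\le(2H\dist(x,a))^m$.
\item[(b)] Every continuum $W$ satisfies $\diam W\le64H(\diam TW)^{1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After rotations, $a=Ta=0$. Then $|T|\le1$ on $\{|z|<\pi/(4H)\}$, so $|T(z)|\le(4H|z|/\pi)^m$ there by the Schwarz lemma. Now use $s\le\tan s\le\pi s/2$ for $0\le s\le1/2$.

(b) We may assume $\delta=\diam TW<\pi/4$. After rotations, $0\in TW$ and $T(\infty)=\infty$. Then $|T|\ge1$ on $\{|z|\ge2H\}$, so $W$ and all the zeros of $T$ lie in $\{|z|<2H\}$. Write
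\[
T(z)=c\prod_{i=1}^d(z-a_i)\Big/\prod_j(z-b_j),
\]
with fewer than $d$ factors in the denominator. Project $W$ to the line through two of its points at maximal Euclidean distance. Chebyshev's bound for monic polynomials on an interval gives $w\in W$ with $\prod|w-a_i|\ge(\diam W/4)^d$. Jensen's formula gives $u$ with $|u|=2H$ and $\prod|u-b_j|\ge\prod\max(2H,|b_j|)$. Since $|u-a_i|\le4H$ and $|w-b_j|\le2\max(2H,|b_j|)$,
\[
2\delta\ge|T(w)|\ge\frac{|T(w)|}{|T(u)|}\ge\Big(\frac{\diam W}{32H}\Big)^d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ram}]
Suppose the proposition fails; we may take $\sigma$ ergodic. For a typical $(\omega,x)$, the numbers $M_n=\mult(T_0^n,x)$ grow at least exponentially, by Birkhoff's theorem. By \eqref{H}, $\ln(2H_j)\le e^{o(j)}$. So the sums $\Sigma_n=\sum_{j\ge n}\ln(2H_j)/M_j$ are finite.

For $y$ near $x$ put $t_n=-\ln\dist(T_0^nx,T_0^ny)$. If $t_n/M_n\ge1+\Sigma_n$, then Lemma \ref{elementary}(a) applies and gives
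\[
\frac{t_{n+1}}{M_{n+1}}\ge\frac{t_n-\ln(2H_n)}{M_n}\ge1+\Sigma_{n+1}.
\]
Thus every $T_0^n$ maps the ball $B(x,e^{-1-\Sigma_0})$ into a ball of radius $1/e$. The family is normal there, which contradicts $x\in J_0$.
\end{proof}

The next lemma takes the place of the deterministic estimate for diameters of preimages in \cite{DPU}.

\begin{lemma}\label{small}
Assume \eqref{D} and \eqref{H}, and let $\eps>0$. There is a sublinear $K$ such that, for $k\ge K$ and every continuum $W$ meeting $J_{-k}$,
\[
\diam T_{-k}^0W\le\exp(-e^{\eps k})\quad\Longrightarrow\quad\diam W\le e^{-k}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{semi} and Proposition \ref{ram} to $f(\omega,x)=\ln\mult(T_\omega,x)$. We obtain $N$ such that $M=\max_{J_0}\mult(T_0^N,\cdot)$ satisfies $\E\ln M<\eps N/4$.

There is a finite random $A$ such that $\diam W\le A(\diam T_0^NW)^{1/M}$ for all continua $W$ meeting $J_0$. Indeed, $J_0$ is covered by finitely many charts in which $T_0^N$ is $z\mapsto z^m$ with $m\le M$. Apply Lemma \ref{elementary}(b) to these maps when $W$ is small, and to $T_0^N$ otherwise.

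For a constant $A_*\ge1$, set $D=M$ if $A\le A_*$, and $D=\deg T_0^N$ otherwise. If $A_*$ is large, then $\E\ln D<\eps N/4$. Put $t(W)=\ln(2/\diam W)$ and $c_j=\ln(64A_*H_j)$. For continua meeting $J_j$ we have
\[
t(W)\ge\frac{t(T_j^{j+N}W)}{D_j}-(c_j+\dots+c_{j+N-1}),\qquad
t(W)\ge\frac{t(T_jW)}{d_j}-c_j .
\]
Cut $[-k,0]$ into blocks of length $N$, with fewer than $N$ single steps at each end. For one of the $N$ phases, the product $\Pi$ of the denominators satisfies
\[
\ln\Pi\le\frac1N\sum_{j=-k}^{-1}\ln D_j+2N\max_{-k\le j<0}\ln d_j .
\]
By \eqref{H}, $\ln c_0$ is integrable. Lemma \ref{sublinear} gives a sublinear $K$ such that, for $k\ge K$, we have $\ln\Pi\le\eps k/2$ and $\max_{-k\le j<0}c_j\le e^{\eps k/8}$. Composing the inequalities yields $t(W)\ge e^{\eps k/2}-ke^{\eps k/8}$. This exceeds $k+1$ once $k$ is larger than a constant.
\end{proof}

\section{Matching of preimages}

Let $\mathcal W_k=\prod_{j=1}^k\{1,\dots,d_{-j}\}$, and write $|w|=k$ for $w\in\mathcal W_k$. A \emph{labelling} of the preimages of $x$ is a family $(x_w)$ with $x_\varnothing=x$ such that, for $|w|=k$, the points $x_{wi}$ list $T_{-k-1}^{-1}(x_w)$ with multiplicity. The length--area argument below goes back to Przytycki's geometric coding trees \cite{Pr85}; see also \cite{BrD}. Lemma \ref{small} lets us apply it to arbitrary endpoints in the Julia set.

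\begin{proposition}\label{match}
Assume \eqref{D} and \eqref{H}, and let $0<\eps<1$. There is a sublinear $K$ such that, almost surely, any two points $x,y\in J_0$ have labellings with
\[
\#\{w\in\mathcal W_k:\dist(x_w,y_w)>e^{-\eps k}\}\le e^{4\eps k}\qquad\text{for all }k\ge K.
\]
\end{proposition}

\begin{proof}
We may assume $x\ne y$ and, after a rotation, $x=-s$ and $y=s$ with $0<s\le1$. Consider the circular arcs
\[
\gamma^\vartheta(t)=s\,\frac{e^{t+i\vartheta}-1}{e^{t+i\vartheta}+1},\qquad t\in\mathbb R,\quad0\le\vartheta<2\pi .
\]
For $R\ge1$, the tails $t\le-R$ and $t\ge R$ lie within distance $4e^{-R}$ of $x$ and $y$ respectively.

For all but countably many $\vartheta$, the arc avoids the branch points of every $T_{-k}^0$. Label its lifts under these maps compatibly as $\gamma_w^\vartheta$, $w\in\mathcal W_k$. The limits $x_w$ and $y_w$ of $\gamma_w^\vartheta(t)$ as $t\to-\infty$ and $t\to+\infty$ are labellings of the preimages of $x$ and $y$.

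For fixed $k$, the lifts sweep out almost all of the sphere exactly once, conformally in $t+i\vartheta$. With speed measured in the spherical metric, it follows that
\[
\int_0^{2\pi}\sum_{|w|=k}\int_{\mathbb R}|(\gamma_w^\vartheta)'(t)|^2\,dt\,d\vartheta=\pi .
\]
Put $R_k=2e^{\eps k}$, and let $\ell_w$ be the length of the part $|t|\le R_k$ of $\gamma_w^\vartheta$. By the Cauchy--Schwarz inequality, the mean over $\vartheta$ of $\sum_{|w|=k}\ell_w^2$ is at most $R_k$. Since $\sum k^{-2}<2$, we can fix an admissible $\vartheta$ such that
\[
\sum_{|w|=k}\ell_w^2\le2k^2R_k\qquad\text{for all }k\ge1.
\]

For large $k$, the two tails $|t|\ge R_k$ of $\gamma^\vartheta$ have diameter at most $\exp(-e^{\eps k})$. The closures of their lifts meet $J_{-k}$. By Lemma \ref{small}, these lifts have diameter at most $e^{-k}$ when $k\ge K$. After increasing $K$ by a constant, $\dist(x_w,y_w)>e^{-\eps k}$ therefore implies $\ell_w>e^{-\eps k}/2$. This holds for at most $16k^2e^{3\eps k}\le e^{4\eps k}$ words.
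\end{proof}

\section{Proof of Theorem \ref{key}}

Subtracting a constant from $\phi$, we may assume $\Lambda(\phi)=0$. Fix $\eps\in(0,1)$ with $\beta_\J<-7\eps$, and put $\eta=\alpha\eps/5$. Write
\[
a_m^n=\max_{J_n}L_m^n\one,\qquad b_m^n=\min_{J_n}L_m^n\one .
\]
The families $\ln a_m^n$ and $-\ln b_m^n$ are subadditive, and are bounded in absolute value by the Birkhoff sums of $\ln d+\|\phi\|_\infty$. Using Lemma \ref{sublinear}, choose a sublinear $K$ such that Proposition \ref{match} holds, $\sum_{k\ge K}e^{-\eta k}\le1/2$, and for $k\ge K$
\begin{equation}\label{choice}
\max_{J_{-k}}\phi_{-k}^0\le-7\eps k,\qquad 1+\|\phi_{-k}\|_\alpha\le e^{\eta k},\qquad a_{-k}^0\le e^{\eta k}.
\end{equation}

\subsection*{Step 1: comparison of two points}
Take $x,y\in J_0$, labelled as in Proposition \ref{match}. For $|w|=k$, let $w|j$ be the prefix of length $j$, and put
\[
p_w=e^{\phi_{-k}^0(x_w)},\qquad
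q_w=\prod_{j=1}^k\min\big(e^{\phi_{-j}(x_{w|j})},e^{\phi_{-j}(y_{w|j})}\big).
\]
For $m\le0$ let $\Gamma_m=\sum_{|w|=|m|}q_w$. Then $\Gamma_m\le L_m^0\one(y)$.

Call a word of length $k\ge K$ \emph{far} if $\dist(x_w,y_w)>e^{-\eps k}$. The sum of $p_w$ over the far words of length $k$ is at most $e^{-3\eps k}$. Let $K'\ge K$. If $w$ has no far prefix of length at least $K'$, then \eqref{choice} and $\alpha\eps=5\eta$ give
\[
p_w\le C(K')q_w,\qquad\text{where }C(K')=\exp\Big(1+2\sum_{j=1}^{K'}\|\phi_{-j}\|_\infty\Big).
\]
Grouping the remaining words by a far prefix, we obtain
\begin{equation}\label{compare}
L_m^0\one(x)\le C(K')\Gamma_m+\sum_{k=K'}^{|m|}e^{-3\eps k}a_m^{-k}.
\end{equation}

\subsection*{Step 2: a Harnack inequality}
Take $K'=K$, let $x$ and $y$ maximize and minimize $L_m^0\one$, and shift time. This gives a recursion of the kind used in \cite{DU,Si}:
\begin{equation}\label{recursion}
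a_m^n\le C_nb_m^n+\sum_{k=K_n}^{n-m}e^{-3\eps k}a_m^{n-k}\qquad(m\le n).
\end{equation}
Here $C_n=e^{o(|n|)}$, by Birkhoff's theorem and the sublinearity of $K$.

By Kingman's theorem, $e^{\eps n}a_0^n\to\infty$. At each of the infinitely many times $n$ at which this sequence sets a record, $a_0^{n-k}\le e^{\eps k}a_0^n$ for all $0\le k\le n$. At these times \eqref{recursion} gives $a_0^n\le2C_nb_0^n$. The limit of $\frac1n\ln b_0^n$ exists by Kingman's theorem, so it equals $0$. This proves the first assertion of the theorem.

By Lemma \ref{sublinear} we may now enlarge $K$, keeping it sublinear, so that $b_{-k}^0\ge e^{-\eta k}$ for $k\ge K$. Use \eqref{recursion} with this $K$ and the corresponding $C_n$. Since $b_m^n\ge b_m^{n-k}b_{n-k}^n$,
\[
\frac{a_m^n}{b_m^n}\le C_n+\sum_{k=K_n}^{n-m}e^{(\eta-3\eps)k}\,\frac{a_m^{n-k}}{b_m^{n-k}} .
\]
The numbers $R_n=2\sup_{k\ge0}e^{-\eta k}C_{n-k}$ are finite and satisfy $R_{n-k}\le e^{\eta k}R_n$. Induction on $n\ge m$ gives $a_m^n\le R_nb_m^n$. Hence there is a finite random $B'$, independent of $m$, such that
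\begin{equation}\label{harnack}
a_m^{-k}\le R_{-k}\,\frac{b_m^0}{b_{-k}^0}\le B'e^{2\eta k}b_m^0\qquad(0\le k\le|m|).
\end{equation}

\subsection*{Step 3: the common weight dominates}
Return to arbitrary $x,y\in J_0$. Choose $K'\ge K$ with $B'\sum_{k\ge K'}e^{(2\eta-3\eps)k}\le1/2$. Then \eqref{compare} and \eqref{harnack} give $b_m^0\le2C(K')\Gamma_m$. Separating the far words from the others, we also have for $k\ge K$
\[
\sum_{|w|=k}p_w\dist(x_w,y_w)^\alpha\le a_{-k}^0e^{-5\eta k}+2e^{-3\eps k}\le3e^{-4\eta k}.
\]
Combine these bounds with \eqref{choice} and \eqref{harnack}. We get a finite random $B$, independent of $x$, $y$ and $m$, such that
\begin{equation}\label{dominate}
(1+\|\phi_{-k}\|_\alpha)\,a_m^{-k}\sum_{|w|=k}p_w\dist(x_w,y_w)^\alpha\le Be^{-\eta k}\Gamma_m\qquad(1\le k\le|m|).
\end{equation}
The same bound holds with $x$ and $y$ interchanged, and this does not change $q_w$ or $\Gamma_m$.

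\subsection*{Step 4: contraction}
Let $\|f\|_\alpha\le1$. For $j\ge m$ put
\[
f_j=\frac{L_m^j(f\circ T_m^l)}{L_m^j\one},\qquad u_j=\min_{J_j}f_j,\qquad v_j=\max_{J_j}f_j .
\]
The intervals $[u_j,v_j]\subseteq[-1,1]$ decrease with $j$, and $f_n$ is the function in \eqref{osc}. The case $n=l$ is trivial. Let $n>l$, and shift time so that $n=0$. Choose $x,y\in J_0$ with $f_0(x)=v_0$ and $f_0(y)=u_0$.

For $|w|=k\ge1$, let $c_w=q_{w|k-1}e^{\phi_{-k}(x_w)}-q_w$. Then
\[
0\le c_w\le p_w\|\phi_{-k}\|_\alpha\dist(x_w,y_w)^\alpha .
\]
The functions $V_j=(f_j-v_0)L_m^j\one$ satisfy $L_jV_j=V_{j+1}$, so
\[
\sum_{|w|=k-1}q_wV_{-k+1}(x_w)=\sum_{|w|=k}(q_w+c_w)V_{-k}(x_w).
\]
Sum these identities over $1\le k\le|m|$. Since $V_0(x)=0$ and $V_{-k}\le a_m^{-k}(v_{-k}-v_0)$, \eqref{dominate} gives
\[
\sum_{|w|=|m|}q_w\big(v_0-f_m(x_w)\big)=\sum_{k=1}^{|m|}\sum_{|w|=k}c_wV_{-k}(x_w)
\le B\Gamma_m\sum_{k=1}^{|m|}e^{-\eta k}(v_{-k}-v_0).
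\]
Symmetrically,
\[
\sum_{|w|=|m|}q_w\big(f_m(y_w)-u_0\big)\le B\Gamma_m\sum_{k=1}^{|m|}e^{-\eta k}(u_0-u_{-k}).
\]
Finally, $f_m(x_w)$ and $f_m(y_w)$ depend only on the prefix of $w$ of length $|l|$. Hence
\[
\sum_{|w|=|m|}q_w|f_m(x_w)-f_m(y_w)|\le a_m^l\sum_{|w|=|l|}p_w\dist(x_w,y_w)^\alpha\le B\Gamma_me^{-\eta|l|}.
\]

Add the last three inequalities, divide by $\Gamma_m$, and undo the shift. Set $O_j=v_j-u_j$ for $j>l$ and $O_j=3$ for all $j\le l$. This convention absorbs the term coming from the third inequality. With $\rho=e^{-\eta}$ we obtain
\[
O_n\le B_n\sum_{k\ge1}\rho^k(O_{n-k}-O_n)\qquad(n>l).
\]
In terms of $U_n=(1-\rho)\sum_{k\ge1}\rho^{k-1}O_{n-k}$ and $\widetilde B=B\rho/(1-\rho)$, this says $O_n\le\widetilde B_n(U_n-O_n)$. Therefore
\[
U_{n+1}=U_n-(1-\rho)(U_n-O_n)\le\kappa_nU_n,\qquad
\kappa=1-\frac{1-\rho}{1+\widetilde B}\in[\rho,1).
\]
Since $U_{l+1}=3$ and $O_n\le U_{n+1}$, this proves \eqref{osc}. \qed

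\section{Proof of Theorem \ref{entropy}}\label{s:entropy}

Fix a Borel linear order on $\C$. Let $\mathcal Q$ be the partition recording the rank of $x_0$ in the set $T_0^{-1}(x_1)$. Then $\HH(\mathcal Q\mid\omega)\le\E\ln d$, and
\[
h(\sigma)\ge\HH\Big(\mathcal Q\Bigm|\omega,\bigvee_{n\ge1}S^{-n}\mathcal Q\Big)\ge\HH(\mathcal Q\mid\omega,x_1)=\fold(\sigma).
\]
From now on $\sigma$ is ergodic and $h(\sigma)>0$.

\subsection*{Proof of (i)}
The function $(\omega,x)\mapsto\sigma_\omega\{x\}$ does not decrease along orbits, so it is almost everywhere constant. If the constant were positive, the $\sigma_\omega$ would have supports of bounded cardinality, and $h(\sigma)$ would vanish. In particular, almost every orbit avoids all branch points and ramification points.

\subsection*{Proof of (ii) and (iii)}
We count inverse branches by area, as in \cite{Ly,DU,BrD}. We need the following consequence of \cite[Lemma 9.1]{Si}. If $\zeta$ is holomorphic and injective on $B(a,3r)$, with $r$ small, and its image has area $A\le\pi/2$, then $\zeta^\#\le Cr^{-1}\sqrt A$ on $B(a,2r)$. In this proof $C$ denotes absolute constants.

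Choose a finite partition $\mathcal A$ of $\C$ whose relative entropy, written $4\eps$, is positive. We require that $\sigma\{\dist(x,\partial\mathcal A)\le\delta\}=O(\delta)$. A partition generated by small balls of generic radii will do. Let $E_N$ be the set of orbits such that, for all $k\ge N$:
\begin{itemize}
\item $\dist(x_{-k},\partial\mathcal A)>e^{-\eps k/2}$ and $d_{-k-1}\le e^{\eps k}$;
\item the orbits with the same $\mathcal A$-name at times $-k,\dots,-1$ have $\hat\sigma_\omega$-measure at most $e^{-3\eps k}$.
\end{itemize}
By the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem, $\hat\sigma(E_N)\to1$. Fix a large $N$.

For small $r$, cover $\C$ by balls $B_i$ of radius $r$ whose triples $3B_i$ overlap at most $C$ times. A \emph{branch of level $k$} is an inverse branch of $T_{-k}^0$ on some $3B_i$. Call it \emph{bad} if its image contains a branch point of $T_{-k-1}$ or has area greater than $e^{-2\eps k}$. The images of the branches of level $k$ overlap at most $C$ times. So if $d_{-k-1}\le e^{\eps k}$, there are at most $Ce^{2\eps k}$ bad branches of level $k$. A branch that is not bad can be lifted to the next level along any preimage.

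For each orbit choose $i$ with $x_0\in B_i$, and follow the branches $\zeta_k$ on $3B_i$ with $\zeta_k(x_0)=x_{-k}$. Let $E_{N,r}\subseteq E_N$ consist of the orbits for which $\zeta_0,\dots,\zeta_N$ exist, are not bad, and each map $B_i$ into a single element of $\mathcal A$. Then $\hat\sigma(E_N\setminus E_{N,r})\to0$ as $r\to0$.

Suppose an orbit in $E_{N,r}$ has its first bad branch at level $k>N$. For $N<j<k$ we have $\diam\zeta_j(B_i)\le Ce^{-\eps j}<e^{-\eps j/2}$, so $\zeta_j(B_i)$ also lies in a single element of $\mathcal A$. The bad branch therefore determines the name of the orbit at times $-k+1,\dots,-1$. Hence the orbits in $E_{N,r}$ that meet a bad branch have measure at most
\[
\sum_{k>N}Ce^{2\eps k}e^{-3\eps(k-1)} .
\]
The other orbits in $E_{N,r}$ satisfy $\zeta_k^\#\le Cr^{-1}e^{-\eps k}$ on $B(x_0,r)$ for all $k>N$, so they are $r'$-regular for some $r'>0$. Letting $r\to0$ and then $N\to\infty$ proves (ii).

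By (ii), $(T_{-n}^0)^\#(x_{-n})\to\infty$ almost everywhere. By invariance, $(T_0^n)^\#(x_0)\to\infty$ in measure. These derivatives are bounded when $x_0\notin J_0$, so (iii) follows.

\subsection*{Proof of (iv)}
This is a variant of Ma\~n\'e's construction of a generator \cite{Ma}. Choose a small $r$ and a point $a$ such that the $r$-regular orbits with $x_0\in B(a,r/4)$ have positive measure. Put $U=B(a,r/2)$. Let $N$ be so large that $r^{-1}e^{-rN}\le1/4$. By (i), $\hat\sigma$ is aperiodic. So these orbits contain a set $G$ of positive measure whose first return time $\tau$ is at least $N$. In particular $\hat\sigma(G)\le1/N$.

For an orbit in $G$, let $\zeta$ be the inverse branch of $T_0^\tau$ on $U$ that sends $x_\tau$ to $x_0$. It is $\frac14$-Lipschitz and maps $U$ into itself. Let $\mathcal P$ be the partition recording $\mathcal Q$, the value of $\one_G$ and, on $G$, both $\tau$ and the rank of $\zeta(a)$ in $(T_0^\tau)^{-1}(a)$. Kac's formula gives
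\[
\int_G\tau\,d\hat\sigma=1,\qquad\int_G\ln\deg T_0^\tau\,d\hat\sigma=\E\ln d,
\]
so $\HH(\mathcal P\mid\omega)<\infty$.

Together with $\omega$, the $\mathcal P$-name at times $n\ge0$ determines the contractions $\zeta$ at all visits to $G$. It therefore determines $x_n$ at those visits, and then, through $\mathcal Q$, it determines $x_0$. Conversely, this name is determined by $\omega$, $x_0$ and $(\one_G\circ S^n)_{n\ge0}$. Thus $\mathcal P$ is a two-sided generator relative to $\Omega$, and
\[
h(\sigma)=\HH\big(\mathcal P\mid\omega,x_1,(\one_G\circ S^n)_{n\ge1}\big)\le\HH(\mathcal Q\mid\omega,x_1)+\HH(\one_G).
\]
Letting $N\to\infty$ gives $h(\sigma)\le\fold(\sigma)$. \qed

\section{Proof of Theorem \ref{unique}}\label{s:unique}

We splice two conditionally independent orbits at rare random times, and show that this gains more entropy than it loses in potential. For factor maps between subshifts, this idea is due to Petersen, Quas and Shin \cite{PQS}, and it was adapted to potentials by Yoo \cite{Yo}. Here Montel's theorem supplies the transitions.

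Suppose that $\sigma^0\ne\sigma^1$ are ergodic equilibrium states of positive entropy. Their entropies are finite by Theorem \ref{entropy}. Let $\mm$ be the law of $(\omega,x^0,x^1)$, where, given $\omega$, the orbits $x^i$ are independent with laws $\hat\sigma^i_\omega$. These superscripts are read modulo $2$.

\begin{claim}\label{bridge}
There are small $r,\delta>0$, constants $N,A\ge1$, and a set $G$ with $\mm(G)>0$ on which the following hold.
\begin{enumerate}
\item[(i)] Both orbits are $r$-regular.
\item[(ii)] For all $i,i'$, the map $T_0^N$ has an inverse branch $\chi^{i,i'}$ on $B(x_N^i,\delta)$ with values in $B(x_0^{i'},r/4)$. Moreover $\chi^{i,i}(x_N^i)=x_0^i$.
\item[(iii)] Each of $\deg T_0^N$, $\sum_{j=0}^{N-1}\|\phi_j\|_\infty$ and $\sum_{k\ge1}\|\phi_{-k}\|_\alpha e^{-\alpha rk}$ is at most $A$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $r$ so that (i) has probability greater than $1/2$. Fix $s>0$. By the theorems of Montel and Marty, if $T(B(x,r/4))$ omits three $s$-separated points, then $T^\#(x)\le C(r,s)$. So by Theorem \ref{entropy}(iii), with probability tending to $1$ as $N\to\infty$, the complement of $T_0^N(B(x_0^{i+1},r/4))$ is covered by two balls of radius $s$.

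These balls depend only on $\omega$ and $x^{i+1}$. By conditional independence, they contain $x_N^i$ with probability at most $2\,\E\sup_a\sigma^i_\omega(B(a,s))$. This tends to $0$ with $s$, since the fibre measures are atomless. Also, $x_N^i$ is almost surely not a branch point of $T_0^N$. Choosing $s$ small, then $N$ large, and then $\delta$ small makes the probability of (ii) as close to $1$ as we wish. The quantities in (iii) are almost surely finite by \eqref{Phi}, so it remains to take $A$ large.
\end{proof}

\subsection*{The exchange}
Fix $p\in(0,1)$ so small that
\begin{equation}\label{gain}
\HH(p):=-p\ln p-(1-p)\ln(1-p)>(6A+2\ln A)p .
\end{equation}
Let $\ell>N$ be large, with $e^{-r(\ell-N)}<\delta$. Independently of the orbits, take independent variables $\xi_j\in\{0,1\}$, $j\in\Z$, of mean $p$, and a uniformly distributed $s_0\in\Z/2\Z$. Define $\iota_j$ and $s_j$ by
\[
\iota_j=\xi_j\cdot\one_G\circ S^{j\ell},\qquad s_{j-1}=s_j+\iota_j .
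\]
The joint law is invariant under $S^\ell$ combined with the shift in $j$. Call $n=j\ell$ an \emph{exchange time} if $\iota_j=1$. Almost surely, either there are no exchange times, or they are unbounded in both directions. In the first case put $z^i=x^{i+s_0}$.

In the second case, let $n<n'$ be consecutive exchange times. Let $\zeta_n^i$ be the inverse branch of $T_{n+N}^{n'}$ on $B(x_{n'}^i,r)$ that follows $x^i$. It takes values in $B(x_{n+N}^i,\delta)$. Hence $\chi_n^{i,i'}\circ\zeta_n^i$ maps $B(x_{n'}^i,r)$ into $B(x_n^{i'},r/4)$. These maps are uniform contractions for the hyperbolic metrics of the balls of radius $r$. So there are unique points $y_n^i\in B(x_n^i,r/4)$, indexed by the exchange times, with
\[
y_n^{i+1}=\chi_n^{i,i+1}\circ\zeta_n^i(y_{n'}^i).
\]
The conditions $z_{j\ell}^i=y_{j\ell}^{i+s_{j-1}}$ at exchange times define two true orbits $z^0,z^1$. For consecutive exchange times $n=j\ell<n'$,
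\begin{equation}\label{shadow}
\dist(z_t^i,x_t^{i+s_j})\le e^{-r(n'-t)}\qquad(n+N\le t\le n').
\end{equation}

The law of $(\omega,z_0^i)$ is $\T^\ell$-invariant. Let $\tilde\sigma^i\in\M$ be the average of its first $\ell$ images. Write $h_\ell(Y)$ for the entropy, relative to $\Omega$ and for the time-$\ell$ map, of the factor generated by $\omega$ and $Y$. Then
\[
\ell h(\tilde\sigma^i)=h_\ell(z^i),\qquad \ell\int\phi\,d\tilde\sigma^i=\E\,\phi_0^\ell(z_0^i).
\]

\subsection*{The change in potential}
By \eqref{shadow} and Claim \ref{bridge}(iii), the sums $\sum_i\phi_n^{n'}(z_n^i)$ and $\sum_i\phi_n^{n'}(x_n^i)$ differ by at most $6A$ for consecutive exchange times $n<n'$. Kac's formula gives
\begin{equation}\label{energy}
\ell\sum_i\int\phi\,d\tilde\sigma^i\ge\ell\sum_i\int\phi\,d\sigma^i-6Ap\,\mm(G).
\end{equation}

\subsection*{The change in entropy}
Conditional independence and the Abramov--Rokhlin formula give
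\[
h_\ell(x^0,x^1,\iota)=\ell h(\sigma^0)+\ell h(\sigma^1)+\mm(G)\HH(p).
\]
At an exchange time $n=j\ell$, consider the points $v^i=\zeta_n^i(y_{n'}^i)=z_{n+N}^{i+s_j}$. Let $w_j$ record, for $i=0,1$, the rank of $\chi_n^{i,i}(v^i)$ in $(T_n^{n+N})^{-1}(v^i)$. Put $w_j=0$ when $\iota_j=0$. Then $\HH(w_0\mid\iota_0)\le2p\,\mm(G)\ln A$.

The data $(\omega,z^0,z^1,s,w)$ determine $(x^0,x^1,\iota)$. Indeed, $s$ determines $\iota$, and if there are no exchange times the assertion is clear. Otherwise the data determine the points $y_n^i$ and the value of $\chi_n^{i,i}\circ\zeta_n^i$ at $y_{n'}^i$. They therefore determine this inverse branch on $B(y_{n'}^i,3r/4)$. The branch maps that ball into $B(y_n^i,r/2)$ and sends $x_{n'}^i$ to $x_n^i$. By hyperbolic contraction again, the points $x_n^i$ are determined. It follows that
\[
h_\ell(x^0,x^1,\iota)\le h_\ell(z^0)+h_\ell(z^1)+\HH(s_0\mid\omega,z^0)+2p\,\mm(G)\ln A .
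\]

Choose a bounded measurable $f$ on $\X$, uniformly Lipschitz on fibres, with $\int f\,d\sigma^0\ne\int f\,d\sigma^1$. By \eqref{shadow}, $|f_0^\ell(z_0^0)-f_0^\ell(x_0^{s_0})|$ is bounded independently of $\ell$. By the ergodic theorem, $f_0^\ell(z_0^0)/\ell$ therefore identifies $s_0$ with probability tending to $1$ as $\ell\to\infty$. Fano's inequality gives $\HH(s_0\mid\omega,z^0)\to0$. Together with \eqref{energy}, we obtain
\[
\ell\sum_i\Big(h(\tilde\sigma^i)+\int\phi\,d\tilde\sigma^i\Big)\ge2\ell P(\phi)+\mm(G)\big(\HH(p)-(6A+2\ln A)p\big)-o(1).
\]
For large $\ell$ the right side exceeds $2\ell P(\phi)$, by \eqref{gain}. This contradicts the definition of $P(\phi)$. \qed

\section{Proof of Theorem \ref{sharp}}\label{s:examples}

\subsection*{Part (a)}
Let $T(z)=8z(1-z/c)$ with $c\ge1$. Evaluating at $z=c$, and estimating separately on $|z|\le2c$ and $|z|\ge2c$, gives $8c^2\le\max T^\#\le200c^2$. The finite ramification point is $c/2$, and its image is $2c$. Order the preimages of $u\in\mathbb C$ so that $|z_-|\le|z_+|$. They satisfy $z_++z_-=c$ and $z_+z_-=cu/8$. Hence
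\[
c/2\le|z_+|\le c+|u|/4,\qquad|z_-|\le|u|/4,
\]
and $z_-$ depends continuously on $u\notin[2c,\infty)$.

Theorem \ref{entropy} gives $P(0)\le\ln2$. For the reverse inequality, fix $R$ with $\PP(c\le R)>0$, and let $\Delta=\{|u|\le2R\}$. Define a backward Markov kernel as follows. From $u\in\Delta$ at time $1$, move to $z_+$ or $z_-$ with equal probabilities if $c_0\le R$, and move to $z_-$ otherwise. This kernel preserves $\Delta$ and is continuous in $u$. By the Markov--Kakutani theorem it has a stationary measure $\sigma$ over $\PP$, and $\sigma\in\M$.

We claim that the fibre measures are atomless. Otherwise, by ergodicity, almost all of them have atoms. The function $\sigma_\omega\{z\}$ is nondecreasing along orbits, hence almost everywhere invariant. So each atom is reached from its image with transition probability $1$. When $c_0\le R$, the only possible atom of $\sigma_0$ is therefore $c_0/2$. On the event $\{c_1\le c_0\le R\}$, which has positive probability, this forces $2c_0=c_1/2$, a contradiction. Thus
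\[
h(\sigma)\ge\fold(\sigma)=\PP(c\le R)\ln2 .
\]
Letting $R\to\infty$ gives $P(0)=\ln2$.

If \eqref{H} holds, a measure of maximal entropy exists by Theorem \ref{main}. Conversely, suppose that one exists. We may take it ergodic, and we call it $\sigma$. By Theorem \ref{entropy}, its fibre measures are atomless and $\fold(\sigma)=\ln2$. So the two preimages are conditionally equiprobable, and $\sigma_n\{|z|\ge c_n/2\}\ge1/2$ for all $n$. The function $V(z)=\ln(8+8|z|)$ satisfies $V\circ T_j\le2V$. Hence
\[
\sigma_0\{V\ge2^{-n}\ln c_n\}\ge1/2\qquad(n\ge0).
\]
If \eqref{H} fails, the Borel--Cantelli lemma gives $\ln c_n\ge3^n$ for infinitely many $n$. Then $\sigma_0\{\infty\}\ge1/2$, a contradiction.

\subsection*{Part (b)}
The Julia set $J$ of $T(z)=z^2-6$ lies in $\{x\in\mathbb R:\sqrt3\le|x|\le3\}$. The sequence of signs along an orbit conjugates $T|_J$ to the full shift on two symbols. Let $s:\C\to[-1,1]$ be an odd Lipschitz function that equals the sign on $J$.

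Let $\Omega$ be the $2$-adic integers with Haar measure, let $\theta\omega=\omega+1$, and let $v(\omega)$ be the $2$-adic valuation. Put $n(\omega)=2^{v(\omega)}$ and $\eps(\omega)=2^{-v(\omega)-3}$, and define
\[
\phi_\omega(x)=\ln\Big(1+(1-2\eps(\omega))\,s(x)\,s(T^{n(\omega)}x)\Big).
\]
Then $\|\phi_\omega\|_\infty=O(v+1)$ and $\ln^+\|\phi_\omega\|_1=O(2^v)$. Since $\PP(v\ge k)=2^{-k}$, the stated moments are finite. Also $L_\omega\one=2$, because $s$ is odd and $T$ is even. So $P(\phi)\le\ln2$, by Theorem \ref{entropy} and Jensen's inequality. Moreover $\beta(\phi)\le\E\ln(2-2\eps)<\ln2$.

Given $\omega$, let $\xi_j$, $j\ge0$, be independent signs, with $\xi_j=-1$ having probability $\eps(\omega+j)$. Write $j'=j+n(\omega+j)$. The valuation of $\omega+j$ increases strictly along $j,j',j'',\dots$. So the product $s_j=\xi_j\xi_{j'}\xi_{j''}\cdots$ converges almost surely, and it equals $-1$ with probability at most $\sum_{v\ge0}2^{-v-3}=1/4$. The sequence $(s_j)$ codes a measure $\sigma\in\M$ with $\int s\,d\sigma\ge1/2$.

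We have $s_0=\xi_0s_{n(\omega)}$, and given $\omega$ the sign $\xi_0$ is independent of $(s_j)_{j\ge1}$. Hence the conditional probability of $x_0$ given $(\omega,x_1)$ is $e^{\phi_\omega(x_0)}/2$, and
\[
\fold(\sigma)+\int\phi\,d\sigma=\ln2 .
\]
Thus $P(\phi)=\ln2$ and $\sigma$ is an equilibrium state. The same argument applies to the measure coded by $(-s_j)$, for which the integral of $s$ is at most $-1/2$. The ergodic components of these two measures include two distinct equilibrium states. Both have positive entropy, since $P(\phi)>\beta(\phi)$. \qed

\begin{thebibliography}{MSU}
\bibitem[BiD]{BiD} F. Bianchi and T.-C. Dinh, \emph{Equilibrium states of endomorphisms of $\mathbb P^k$ I: existence and properties}, arXiv:2007.04595.
\bibitem[Bo]{Bo} T. Bogensch\"utz, \emph{Entropy, pressure, and a variational principle for random dynamical systems}, Random Comput. Dynam. \textbf{1} (1992/93), 99--116.
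\bibitem[BrD]{BrD} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm P^k(\mathbf C)$}, Publ. Math. IH\'ES \textbf{93} (2001), 145--159.
\bibitem[Cr]{Cr} H. Crauel, \emph{Random probability measures on Polish spaces}, Taylor \& Francis, 2002.
\bibitem[DT]{DT} H. De Th\'elin, \emph{Endomorphismes al\'eatoires dans les espaces projectifs I, II}, arXiv:1205.1601 and arXiv:1209.3597.
\bibitem[DPU]{DPU} M. Denker, F. Przytycki and M. Urba\'nski, \emph{On the transfer operator for rational functions on the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 255--266.
\bibitem[DU]{DU} M. Denker and M. Urba\'nski, \emph{Ergodic theory of equilibrium states for rational maps}, Nonlinearity \textbf{4} (1991), 103--134.
\bibitem[Do]{Do} N. Dobbs, \emph{Measures with positive Lyapunov exponent and conformal measures in rational dynamics}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2803--2824.
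\bibitem[Ha]{Ha} N. Haydn, \emph{Convergence of the transfer operator for rational maps}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 657--669.
\bibitem[IR]{IR} I. Inoquio-Renteria and J. Rivera-Letelier, \emph{A characterization of hyperbolic potentials of rational maps}, Bull. Braz. Math. Soc. \textbf{43} (2012), 99--127.
\bibitem[Jo]{Jo} M. Jonsson, \emph{Ergodic properties of fibered rational maps}, Ark. Mat. \textbf{38} (2000), 281--317.
\bibitem[KL]{KL} Y. Kifer and P.-D. Liu, \emph{Random dynamics}, Handbook of dynamical systems, vol. 1B, Elsevier, 2006, 379--499.
\bibitem[Ly]{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.
\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{On the uniqueness of the maximizing measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 27--43.
\bibitem[MSU]{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance expanding random mappings, thermodynamical formalism, Gibbs measures and fractal geometry}, Lecture Notes in Math. 2036, Springer, 2011.
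\bibitem[PQS]{PQS} K. Petersen, A. Quas and S. Shin, \emph{Measures of maximal relative entropy}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 207--223.
\bibitem[Pr85]{Pr85} F. Przytycki, \emph{Hausdorff dimension of harmonic measure on the boundary of an attractive basin for a holomorphic map}, Invent. Math. \textbf{80} (1985), 161--179.
\bibitem[Pr90]{Pr90} F. Przytycki, \emph{On the Perron--Frobenius--Ruelle operator for rational maps on the Riemann sphere and for H\"older continuous functions}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 95--125.
\bibitem[Si]{Si} D. Simmons, \emph{Random iteration of rational functions}, arXiv:1303.2705.
\bibitem[SSV]{SSV} M. Stadlbauer, S. Suzuki and P. Varandas, \emph{Thermodynamic formalism for random non-uniformly expanding maps}, arXiv:2006.03749.
\bibitem[SS]{SS} R. Sturman and J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity \textbf{13} (2000), 113--143.
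\bibitem[Yo]{Yo} J. Yoo, \emph{Relative equilibrium states and class degree}, arXiv:1411.4880.
\end{thebibliography}
\end{document}
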